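\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ecm}{E_{\rm cm}}

\begin{document}

\title{A short proof of anti-classification for minimal homeomorphisms on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's theorem that minimal homeomorphisms of the torus cannot be classified up to topological conjugacy by countable structures. The argument also applies to area-preserving real-analytic minimal diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space is \textbf{minimal} if all of its orbits are dense. Two homeomorphisms $S,T$ of the same space are \textbf{topologically conjugate} if $H\circ S=T\circ H$ for some homeomorphism $H$. On the circle, Poincar\'e's rotation number settles the conjugacy problem for minimal homeomorphisms. Smale's classification program asks for numerical or algebraic invariants on other manifolds as well (see \cite{FG}).

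Descriptive set theory makes it possible to prove that such invariants do not exist. Given equivalence relations $E$ and $F$ on Polish spaces, a \textbf{Borel reduction} from $E$ to $F$ is a Borel map $\rho$ between these spaces satisfying
$$
x\,E\,y\iff \rho(x)\,F\,\rho(y).
$$
A relation is \textbf{classifiable by countable structures} if it has a Borel reduction to the orbit equivalence relation of a Borel action of $S_\infty$, the group of permutations of $\mathbb N$. This property passes from $F$ to every relation that is Borel reducible to $F$. The standard obstruction to it is Hjorth's notion of turbulence \cite{Hbook}.

Hjorth showed that homeomorphisms of the square admit no classification by countable structures \cite{Hbook}, and Peng did the same for diffeomorphisms of manifolds of dimension at least two \cite{Pdiff}. Both proofs encode information at fixed points, and Foreman and Weiss asked about the minimal case \cite[Problem 2]{FW}. When the phase space is allowed to vary, Li and Peng proved non-classifiability for minimal systems \cite{LP}, and Dai, Deng, Shi, Wu and Yang recently showed that their conjugacy relation is a complete orbit equivalence relation \cite{DDSWY}. On the Cantor set, conjugacy of minimal homeomorphisms is classifiable by countable structures but is not Borel \cite{DGKKK}. For the torus, Peng obtained the following result.

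\begin{theorem}[Peng \cite{Peng}]\label{main}
Topological conjugacy of minimal homeomorphisms of $\T^2$ is not classifiable by countable structures.
\end{theorem}

The proof in \cite{Peng} reduces the turbulent relation $c_0$ to conjugacy. It blows up an orbit of a rotation by the Denjoy--Rees technique and then follows the asymptotic pairs of the limit system. We reduce a different turbulent relation, and we need no inductive construction. Fix an irrational $\alpha$, and for a continuous real function $f$ of mean zero put
$$
T_f(x,y)=(x+\alpha,\ y+x+f(x)).
$$
These maps are all minimal. We show that $T_f$ and $T_g$ are conjugate exactly when $g(x)-f(x)=u(x+\alpha)-u(x)$ for a continuous real function $u$. Such differences form a dense proper subspace of a Banach space, and translation by them is turbulent. This proves Theorem \ref{main}.

The examples of \cite{Peng} are only shown to be continuous, whereas the question of Foreman and Weiss concerns diffeomorphisms. Since $T_f$ is as regular as $f$, we also get a stronger statement.

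\begin{theorem}\label{analytic}
There is a continuous map $t\mapsto S_t$ from $\ell^2$ to ${\rm Diff}^\infty(\T^2)$ such that every $S_t$ is a minimal, area-preserving, real-analytic diffeomorphism, and $S_s,S_t$ are topologically conjugate if and only if $s-t\in\ell^1$. In particular, topological conjugacy of such diffeomorphisms is not classifiable by countable structures.
\end{theorem}

The ingredients are classical. The maps $T_f$ are Furstenberg transformations, and their minimality is due to Furstenberg \cite{Fur}. Comparing skew products through a cohomological equation goes back to Anzai \cite{Anzai} in the measurable setting. Rouhani \cite{Rou} used a function that is not a continuous coboundary to distinguish a Furstenberg transformation from the affine one, and M\"uller and Spaeth \cite{MS} analyze conjugacies to the affine one by lifting them, as we do below. Turbulence of translation by a dense subspace is well known; see \cite[Proposition 3.25]{Hbook} and \cite[Lemma 2.1]{ST}. The strategy of combining cocycles with turbulence appears in Hjorth's work on measure-preserving transformations \cite{Hmpt}. What we add is the observation that conjugacy within the family $\{T_f\}$ is precisely a turbulent linear action. Apart from Hjorth's turbulence theorem, which is also used in \cite{Peng}, we quote only textbook facts.

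\subsection{Outline of the paper}
Section \ref{prelim} recalls turbulence. In Section \ref{construction} we define a turbulent relation $E_\partial$ and check that the maps $T_f$ are minimal. Section \ref{reduction} shows that $f\mapsto T_f$ is a reduction, which completes the proof of Theorem \ref{main}. Section \ref{smooth} is needed only for Theorem \ref{analytic}.

\section{Preliminaries}\label{prelim}

Let $\T=\R/\Z$, with its Lebesgue probability measure. In an equation with values in $\T$, real numbers are read modulo $1$. We give ${\rm Homeo}(\T^2)$ the topology of uniform convergence. The minimal homeomorphisms form a $G_\delta$ subset of this Polish group, and $\Ecm$ denotes topological conjugacy on that subset.

The degree of a continuous map $\T\to\T$ is additive, is unchanged by rotating the variable, and vanishes for maps that come from a continuous function $\T\to\R$. Every continuous map $\T^2\to\T$ has the form
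\begin{equation}\label{lift}
(x,y)\mapsto kx+ly+w(x,y),\qquad k,l\in\Z,\quad w:\T^2\to\R\text{ continuous}.
\end{equation}

Suppose that a Polish group $G$ acts continuously on a Polish space $Y$. Let $U$ be an open neighborhood of $y\in Y$ and $V$ an open neighborhood of the identity of $G$. The \textbf{local orbit} $\mathcal O(y,U,V)$ consists of the endpoints of all finite chains $y=y_0,y_1,\dots,y_n$ in $U$ with $y_{j+1}\in V\cdot y_j$. The action is \textbf{turbulent} if all orbits are dense and meager and all local orbits are somewhere dense.

\begin{theorem}[Hjorth {\cite[Chapter 3]{Hbook}}]\label{hjorth}
The orbit equivalence relation of a turbulent action is not classifiable by countable structures.
\end{theorem}

We use the open mapping theorem in the following form \cite[Theorem 2.11]{Rudin}: a bounded linear map between Banach spaces with nonmeager range is onto and open.

\begin{lemma}\label{linear}
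Let $L:G\to Y$ be a bounded linear map between separable real Banach spaces. If $L(G)$ is dense and $L(G)\ne Y$, then the action $u\cdot y=y+Lu$ of $(G,+)$ on $Y$ is turbulent.
\end{lemma}

\begin{proof}
The orbits are the cosets of $L(G)$. They are dense by assumption and meager by the open mapping theorem. Given $y,U,V$, take an open ball $B\subset U$ centered at $y$. If $y+Lu\in B$, choose $n$ with $u/n\in V$. The chain $y+\frac jn Lu$, $0\le j\le n$, stays in $B$ by convexity. So $\mathcal O(y,U,V)$ contains $B\cap(y+L(G))$, which is dense in $B$.
\end{proof}

\subsection{Why add the term $x$?}
The more obvious skew products $(x,y)\mapsto(x+\alpha,y+f(x))$ have two drawbacks. They need not be minimal, and replacing $f$ by any translate $f(\cdot+b)$ gives a conjugate map, so conjugacy is not described by coboundaries alone. The term $x$ removes both. Its nonzero degree forces minimality. Also, a horizontal translation by $b$ now adds the constant $b$ to the cocycle, and for functions of mean zero this will force $b\in\Z\alpha$. Translating by a multiple of $\alpha$ changes $f$ only by a coboundary.

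\section{The construction of the Borel reduction}\label{construction}

Fix an irrational number $\alpha$. Let $X$ be the separable Banach space of continuous functions $f:\T\to\R$ with $\int f=0$, under the supremum norm. For continuous $u:\T\to\R$ define its \textbf{coboundary}
$$
\partial u(x)=u(x+\alpha)-u(x).
$$
Then $\partial u\in X$, and subtracting the mean from $u$ does not change $\partial u$. For $f,g\in X$, write $f\,E_\partial\,g$ if $g-f\in\partial X$.

\begin{lemma}\label{turbulent}
$E_\partial$ is the orbit equivalence relation of a turbulent action.
\end{lemma}

\begin{proof}
We apply Lemma \ref{linear} to $\partial:X\to X$. The operator $\partial$ multiplies the $n$th Fourier coefficient by $\lambda_n=e^{2\pi in\alpha}-1$, which is nonzero for $n\neq0$. Hence $\partial$ is injective on $X$, and its range contains all real trigonometric polynomials of mean zero. These are dense in $X$. If $\partial$ were onto, its inverse would be bounded. But for $n\ge1$ the function $\cos 2\pi nx$ has norm $1$ and its coboundary has norm $|\lambda_n|$, while $\inf_{n\geq 1}|\lambda_n|=0$.
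\end{proof}

To $f\in X$ we assign the homeomorphism
$$
T_f:\T^2\to\T^2,\qquad T_f(x,y)=(x+\alpha,\ y+x+f(x)).
$$
The uniform distance from $T_f$ to $T_g$ is at most $\|f-g\|$, so $f\mapsto T_f$ is continuous.

\begin{lemma}[Furstenberg \cite{Fur}]\label{minimal}
$T_f$ is minimal for every $f\in X$.
\end{lemma}

\begin{proof}
Let $M$ be a minimal nonempty closed invariant set. We must show that $M=\T^2$. Since $\alpha$ is irrational, $M$ projects onto the first coordinate. Vertical translations commute with $T_f$, so each $M+(0,s)$ is again a minimal set, and it either equals $M$ or misses $M$. Consequently, if $(x,y)$ and $(x,y')$ lie in $M$, then $y'-y$ belongs to the closed subgroup
$$
K=\{s\in\T: M+(0,s)=M\}.
$$
If $K=\T$, then $M=\T^2$. Otherwise $K$ is finite, say of order $m\geq1$. Then $\{(x,my):(x,y)\in M\}$ is the graph of a function $h:\T\to\T$, and $h$ is continuous because its graph is compact. Invariance of $M$ gives
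$$
h(x+\alpha)=h(x)+mx+mf(x).
$$
Taking degrees, we get $\deg h=\deg h+m$, which is impossible.
\end{proof}

\section{Proof of the reduction from $E_\partial$ to $\Ecm$}\label{reduction}

Throughout this section, $f,g\in X$.

\begin{theorem}\label{forward}
If $f\,E_\partial\,g$, then $T_f$ and $T_g$ are topologically conjugate.
\end{theorem}

\begin{proof}
Write $g-f=\partial u$ and let $H(x,y)=(x,y+u(x))$. Both $H\circ T_f$ and $T_g\circ H$ send $(x,y)$ to $(x+\alpha,\ y+x+f(x)+u(x+\alpha))$.
\end{proof}

\begin{theorem}\label{backward}
If $T_f$ and $T_g$ are topologically conjugate, then $f\,E_\partial\,g$.
\end{theorem}

\begin{proof}
Suppose that $H\circ T_f=T_g\circ H$, where $H=(H_1,H_2)$. The first coordinate of this equation says that $H_1\circ T_f=H_1+\alpha$. Thus $H_1(x,y)-x$ is continuous and $T_f$-invariant. By Lemma \ref{minimal}, it is a constant $b\in\T$. The second coordinate now reads
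$$
H_2(T_f(x,y))=H_2(x,y)+x+b+g(x+b).
$$
Substitute $H_2(x,y)=kx+ly+w(x,y)$, as in \eqref{lift}. We obtain the following identity in $\T$:
\begin{equation}\label{key}
(l-1)x+\big[\,lf(x)-g(x+b)+w(T_f(x,y))-w(x,y)\,\big]=b-k\alpha.
\end{equation}
The bracket is a continuous real-valued function on $\T^2$. Setting $y=0$ and taking degrees gives $l=1$. The bracket is then constant modulo $1$. Since $\T^2$ is connected, it equals a real constant $c$, and $c=b-k\alpha$ in $\T$.

Let $u(x)=\int w(x,y)\,dy$. As $T_f$ translates each vertical circle, $\int w(T_f(x,y))\,dy=u(x+\alpha)$. Integrating the bracket in $y$ therefore gives
$$
f(x)-g(x+b)+\partial u(x)=c.
$$
All three terms on the left have mean zero, so $c=0$. Hence $b=k\alpha$ in $\T$, and
$$
g(\cdot+k\alpha)-f=\partial u\in\partial X.
$$
Finally, $g(\cdot+(j+1)\alpha)-g(\cdot+j\alpha)\in\partial X$ for every $j\in\Z$. Telescoping gives $g(\cdot+k\alpha)-g\in\partial X$, and so $g-f\in\partial X$.
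\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{minimal} and Theorems \ref{forward} and \ref{backward}, the map $f\mapsto T_f$ is a continuous reduction from $E_\partial$ to $\Ecm$. By Lemma \ref{turbulent} and Theorem \ref{hjorth}, $E_\partial$ is not classifiable by countable structures. Hence neither is $\Ecm$.
\end{proof}

\section{Real-analytic examples}\label{smooth}

So far $\alpha$ was an arbitrary irrational number. Now let
$$
q_1=2,\qquad q_{k+1}=2^{q_k^2},\qquad \alpha=\sum_{k\ge1}\frac1{q_k}.
$$
Since $q_k$ divides $q_{k+1}$, we have $q_k\alpha\in\Z+\theta_k$ with $0<\theta_k\le 2q_k2^{-q_k^2}$. These numbers are positive and tend to $0$, so $\alpha$ is irrational. Put $\varphi_k(x)=\cos2\pi q_kx$, and for $t$ in the real Hilbert space $\ell^2$ define
$$
f_t=\sum_{k\ge1}t_k\,\partial\varphi_k.
$$
On the complex strip $|{\rm Im}\,z|\le r$, we have
$$
|\partial\varphi_k(z)|=|\cos(2\pi q_kz+2\pi\theta_k)-\cos(2\pi q_kz)|\le2\pi\theta_ke^{2\pi q_kr},
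$$
and these bounds are summable in $k$ for each $r$. Thus $f_t$ belongs to $X$ and extends to an entire function. By Cauchy's estimates, the linear map $t\mapsto f_t$ is continuous from $\ell^2$ to $C^\infty(\T)$.

The next lemma is an instance of Sidon's theorem on lacunary series, and we include the usual proof by Riesz products \cite[Chapter VI]{Zyg}.

\begin{lemma}\label{sidon}
For $t\in\ell^2$, we have $f_t\in\partial X$ if and only if $t\in\ell^1$.
\end{lemma}

\begin{proof}
If $t\in\ell^1$, then $u=\sum t_k\varphi_k$ belongs to $X$ and $\partial u=f_t$. Conversely, suppose that $f_t=\partial u$ with $u\in X$. Comparing Fourier coefficients shows that $u=\sum t_k\varphi_k$ in $L^2(\T)$. Fix $N$, choose signs $\epsilon_k=\pm1$ with $\epsilon_kt_k=|t_k|$, and let
$$
P=\prod_{k\le N}(1+\epsilon_k\varphi_k)\ge0.
$$
Because $q_{k+1}\ge3q_k$, an integer has at most one representation as a finite sum $\sum\eta_kq_k$ with $\eta_k\in\{-1,0,1\}$. Expanding the product, we find that $\int P=1$, and that $\int P\varphi_k$ equals $\epsilon_k/2$ for $k\le N$ and $0$ for $k>N$. Therefore
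$$
\frac12\sum_{k\le N}|t_k|=\int uP\le\|u\|.
$$
Since $N$ was arbitrary, $t\in\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $S_t=T_{f_t}$. This is a real-analytic diffeomorphism with Jacobian $1$, and it depends continuously on $t$ in the $C^\infty$ topology. It is minimal by Lemma \ref{minimal}. Since $f_s-f_t=f_{s-t}$, Theorems \ref{forward} and \ref{backward} and Lemma \ref{sidon} show that $S_s$ and $S_t$ are conjugate exactly when $s-t\in\ell^1$. Lemma \ref{linear}, applied to the inclusion $\ell^1\to\ell^2$, shows that this relation on $\ell^2$ comes from a turbulent action. The last assertion now follows from Theorem \ref{hjorth}.
\end{proof}

\end{document}
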